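# How much does the winding of a coast tell? Gaussian winding without conformal invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the winding-angle law used to identify rocky shorelines as conformally invariant curves holds without conformal invariance. An exact identity shows that, on any statistically homogeneous curve of dimension $D$, exactly Gaussian winding forces the conformal prefactor $2(D-1)/D$. A solvable cascade then gives, for every $1<D<2$, self-similar simple curves that obey the law but are neither Schramm–Loewner evolutions nor quasiconformal images of them. A variant also satisfies Schramm's left-passage formula exactly. On the cascade shorelines, the flux of a diffusing pollutant violates the conformal prediction at typical points.

## 1. Introduction

Since *Mandelbrot* [1967], a shoreline has been described by its fractal dimension $D$: an arc whose ends are a distance $R$ apart has length $L\sim R^D$. Conformal invariance is a much stronger symmetry than this scaling. Its standard models are the Schramm–Loewner evolutions SLE$_\kappa$ [*Schramm*, 2000], with $D=1+\kappa/8$ for $\kappa\le8$ [*Beffara*, 2008]. For such curves, the winding angle $\theta_L$ between the tangent at a typical point and the chord spanning a length $L$ is asymptotically Gaussian, with zero mean and variance

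$$\langle\theta_L^2\rangle=a+\frac{2(D-1)}{D}\ln L \tag{1}$$

[*Duplantier and Saleur*, 1988; *Duplantier and Binder*, 2002; *Wieland and Wilson*, 2003]. The corresponding exponential moments for SLE were established by *Aru* [2015]. *Boffetta et al.* [2008] observed (1) on 1146 rocky shorelines of dimension near $4/3$. They concluded that these coasts are conformally invariant, and deduced the statistics of the flux of a pollutant diffusing ashore.

The winding test is now standard and is usually described as a necessary condition [*de Castro et al.*, 2018]. Curves lacking conformal invariance have been examined by simulation [*Kennedy*, 2008; *Tizdast et al.*, 2021]. For ten real coasts, *Abril et al.* [2024] estimated $\kappa$ from the dimension, the winding, the left-passage probability and the Loewner driving function. The first two estimates agreed and the others did not; for Britain they were $1.86$, $1.82$, $3.04$ and $5.76$. They rejected SLE, but read the agreement as a sign that conformal invariance might still hold. To our knowledge, (1) has not been derived without conformal invariance, and there is no theorem on what the test can establish.

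Here we address both points. We first derive (1), including the constant $a$, from Gaussianity alone. We then construct non-conformal curves that pass the dimension and winding tests, and a variant that passes the left-passage test as well. Finally we show which flux predictions follow from Gaussianity and which fail. All results are analytical, and we use no new data.

## 2. Statistical analysis of winding shorelines

Let $\gamma(u)$ be a simple polygon parametrized by arclength. The chord direction $A(u,u')=\arg(\gamma(u')-\gamma(u))$ has a continuous real-valued branch on $\{u<u'\}$. Its limit $\Theta(u)$ as $u'\downarrow u$ is the tangent angle, counted with all its turns. The quantities measured by *Boffetta et al.* [2008] are

$$R_L=|\gamma(L)-\gamma(0)|,\qquad \theta_L=\Theta(0)-A(0,L).$$

Call a random polygon *homogeneous* if the law of its shape seen from $\gamma(u)$ does not depend on $u$. Any island with a uniformly chosen reference point is an example, for $L$ less than its perimeter. We define

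$$\rho(L)=\langle\cos\theta_L\rangle\,e^{\langle\theta_L^2\rangle/2},$$

which equals $1$ when $\theta_L$ is a centred Gaussian.

**Theorem 1.** *Every homogeneous simple polygon satisfies*

$$\langle R_L\rangle=\int_0^L\langle\cos\theta_\ell\rangle\,d\ell. \tag{2}$$

*If $\langle R_L\rangle=BL^{1/D}+\mathrm{const}$ on an interval, then almost everywhere on that interval*

$$\langle\theta_L^2\rangle=2\ln\frac DB+\frac{2(D-1)}{D}\ln L+2\ln\rho(L). \tag{3}$$

*Suppose instead that, at large $L$, both $\langle R_L\rangle L^{-1/D}$ and $\rho(L)$ stay between positive constants, and $\langle\theta_L^2\rangle=m\ln L+O(1)$. Then $m=2(D-1)/D$.*

*Proof.* The function $u\mapsto|\gamma(L)-\gamma(u)|$ is Lipschitz, with derivative $-\cos(\Theta(u)-A(u,L))$. By homogeneity this angle has the law of $\theta_{L-u}$. Integrating over $0<u<L$ and averaging gives (2).

Differentiating (2) gives $(B/D)L^{1/D-1}=\rho\,e^{-\langle\theta_L^2\rangle/2}$, which is (3). Under the last hypotheses, the integrand of (2) is comparable to $\ell^{-m/2}$, so $1-m/2=1/D$. ∎

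Identity (2) is the chord–tangent analogue of the relation between bond correlations and $\langle R_L^2\rangle$ in polymer physics [e.g., *Wittmer et al.*, 2004]. It shows that the Gaussian shape and the prefactor are not independent pieces of evidence.

The dependence is quantitative. If $\theta_L$ is within total variation distance $d$ of the centred Gaussian with the same variance, then $|\rho-1|\le2d\,e^{\langle\theta_L^2\rangle/2}$. Take the published fit $0.98+\frac12\ln L$, reading $L$ in kilometres. At the lengths $5$, $10$ and $20$ km where Gaussianity was tested, the bound gives $|\rho-1|<7d$. Conversely, a coast that misses the prefactor must have a scale-dependent $\rho$, or a mean chord that does not scale with the assigned dimension.

The mechanism does not single out $D=4/3$, so it offers an explanation for the agreement found by *Abril et al.* [2024]. Even the von Koch curve nearly passes. At generation $n$ its tangent angle is a sum of $n$ independent terms drawn from $0,\pi/3,-\pi/3,0$, and $L=4^n$. The prefactor is $\pi^2/(18\ln4)$, which (1) converts into $D=1.247$. The true value is $1.262$.

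As $L\to\infty$, the coefficient $\langle\cos\theta_L\rangle$ becomes small, and asymptotic normality no longer controls $\rho$. One might therefore hope that the test becomes decisive over a wide enough range of scales. The next theorem shows that it does not. Below, $c$ and $C$ are positive constants that may depend on the construction but not on $L$ or on the sample.

**Theorem 2.** *Let $1<D<2$, $\sigma>0$ and $s_0>0$. There is a homogeneous, statistically self-similar simple polygon with unit steps, whose law is isotropic and mirror symmetric, with the following properties for $L\ge2$.*

*(a) In every sample and for every $u$,*
$$cL^{1/D}\le|\gamma(u+L)-\gamma(u)|\le CL^{1/D}.$$

*(b) The winding angle has mean zero and variance $(\sigma^2/D)\ln L+O(1)$. It is asymptotically Gaussian, and*
$$c\le\langle e^{s\theta_L}\rangle\,L^{-\sigma^2s^2/(2D)}\le C\qquad\text{for }|s|\le s_0 .$$

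*(c) The polygon is the digitization of a continuum curve that satisfies (a) for all $L>0$. Neither this curve nor any image of it under a quasiconformal map of the plane is an SLE.*

By (a), the Hausdorff, box and correlation dimensions all equal $D$. The choice $\sigma^2=2(D-1)$ gives (1), and the same growth of exponential moments as on SLE. For $D=4/3$, taking $s_0=2$ already covers every spiralling rate predicted to occur on a conformally invariant coast [*Duplantier and Binder*, 2002, Eq. 7]. Part (c) shows that the example is not an SLE in distorted coordinates.

The model is a Koch-type curve, a kind of construction also used by *Rohde* [2001]. Its pieces are flipped so that the direction of the coast follows a hidden Gaussian random walk across scales. The proof has five steps.

**Step 1: the generator.** To each segment attach the closed rhombus that has this segment as one diagonal and whose other diagonal is half as long. Its half-angle at the ends of the segment is $\beta=\arctan\frac12<\pi/4$. For a large even integer $N$, put

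$$M=N^{1/D},\qquad v=\sigma^2\ln M,\qquad K=3s_0v,\qquad \varepsilon=e^{-\pi s_0}/8 .$$

We build a polygon of $N$ unit steps from $0$ to $M$, with tangent angles $\omega_1=0,\omega_2,\dots,\omega_N$, that has three properties.

- **(G1)** The first and last steps lie on $[0,M]$, and each turn is at most $\pi/2$. Non-consecutive steps are at least $2/3$ apart. The rhombus of each step lies in that of $[0,M]$.
- **(G2)** All $\omega_i\ge-\pi/2$, and $\omega_i\ge K$ for all but $\varepsilon N$ steps.
- **(G3)** For at least $N/5$ steps, every point within $\sqrt N/6$ of the step is within distance $1$ of a vertex.

Let $M'$ be the even integer in $[M,M+2)$. Start from a straight shore of $M'$ steps with land below it. Add unit cells to the land one at a time, each sharing one side with the shore and having its other two corners off the shore. An addition replaces a step of angle $\omega$ by three steps of angles $\omega+\pi/2$, $\omega$, $\omega-\pi/2$. All other angles are unchanged.

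Set $J=\lceil K/2\pi\rceil$ and $h=w+2J$, with $w$ chosen below. Label cells by (column, row), so that column $0$ is at the middle of the shore and the land occupies the rows $\le-h-2$. First add a spiral stem along straight legs through

$$(h,-h-1),\ (h,h),\ (-h,h),\ (-h,-h),\ (h-2,-h),\ (h-2,h-2),\ \dots$$

After $J$ full left turns, end the stem with the rising leg from $(w,-w-2)$ to $(w,w)$. To this leg attach teeth of $2w$ cells, pointing left, in the rows $-w,-w+2,\dots,w$. An empty cell separates each coil or tooth from its neighbours, so the shore stays simple.

There are $2w(w+1)+O(Jh)$ cells, and raising $w$ by one adds $O(w+J)$. Take the least $w$ that gives at least $(N-M')/2$ cells. Shorten each tooth by a bounded number of cells to reach exactly this count. The shore now has $N$ steps, and $w=(\frac12+o(1))\sqrt N$.

Finally, near the quarter point of the shore, replace four pairs of horizontal steps by tents with angles $\pm\delta$. Choose $\delta\in[0,\pi/4]$ so that $8(1-\cos\delta)=M'-M$. The endpoints are then $0$ and $M$.

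Since $D<2$, the spiral has size $O(\sqrt N)=o(M)$, and (G1) follows. The stem turns only left, so all angles are at least $-\pi/2$, and those on the teeth are at least $2\pi J$. Since $D>1$, only $O(M+Jh)=o(N)$ steps are off the teeth. This gives (G2). Apart from a margin of bounded width, every lattice point of the comb is a vertex. The $(\frac14+o(1))N$ steps in its central square of side $w$ therefore satisfy (G3).

**Step 2: the cascade.** Fix signs $\eta_i=\pm1$ with $\sum_i\eta_i=0$ and with $\eta_i=-1$ whenever $\omega_i<K$. This is possible because $\varepsilon<1/2$.

A *block* of level $k$ is an oriented segment of length $M^k$ carrying a real number $x$, its *lag*. Replace it by a scaled copy of the generator if $x\ge0$, and by the mirror image if $x<0$. This produces $N$ children of level $k-1$. Child $i$ is turned by $\operatorname{sgn}(x)\,\omega_i$ relative to its parent and receives the lag

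$$x'=x+\xi_i-\operatorname{sgn}(x)\,\omega_i,\qquad \xi_i=\operatorname{sgn}(x)\,\eta_i\,|g_i| . \tag{4}$$

The $g_i$ are independent centred Gaussians of variance $v$, drawn afresh for each block. Because the signs are balanced, the variable $\xi$ of a uniformly chosen child is exactly Gaussian with variance $v$. It is also independent of all earlier generations.

Along a uniformly chosen line of descent, the lag is a Markov chain. Let $E_s$ be the expectation obtained by weighting each transition with $e^{s\xi-s^2v/2}$, a weight of mean one. Put $V(x)=e^{2s_0|x|}$. We claim that, for large $N$,

$$E_s[V(x')\mid x]\le\tfrac12V(x)+C\qquad\text{for }|s|\le s_0 . \tag{5}$$

By symmetry assume $x\ge0$, so that $x'=x+\eta_i|g|-\omega_i$. Use $V(x')\le e^{2s_0x'}+e^{-2s_0x'}$. The second term is at most $e^{2s_0(|g|+\max\omega_i)}$ and has bounded mean.

For the first term, divide by $V(x)$ and use $\langle e^{t|g|}\rangle\le2e^{t^2v/2}$. The children with $\omega_i<K$ have $\eta_i=-1$ and $\omega_i\ge-\pi/2$, so together they contribute at most $2\varepsilon e^{\pi s_0}=1/4$. The others contribute at most

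$$2e^{9s_0^2v/2-2s_0K}=2e^{-3s_0^2v/2},$$

which is below $1/4$ for large $N$. This proves (5).

For $|x|\le X$, the unweighted transition density is bounded below on a fixed interval to the right of $X+\max|\omega_i|$. Harris' theorem [*Hairer and Mattingly*, 2011] states that such a minorization on the sublevel sets of $V$, together with (5) at $s=0$, gives a unique stationary law. Under this law $V$ is integrable, and averages of functions bounded by $V$ converge at a geometric rate. By uniqueness the stationary law is symmetric. Hence, for some $\zeta<1$,

$$|E_0[x_m\mid x_0]|\le C\zeta^mV(x_0). \tag{6}$$

Now take a stationary line of descent through all levels, and generate all other descendants by (4). The blocks of level $0$ form a two-sided infinite polygon $\gamma$. Put the origin of arclength uniformly in the marked unit step, and orient that step uniformly at random.

Within its ancestor of level $n$, the origin is uniform and independent of the shape of that ancestor's descendants. Letting $n\to\infty$ proves homogeneity. The law is mirror symmetric, and the same at every level up to dilation by $M$. A further dilation by $M^U$, with $U$ uniform on $[0,1]$, makes the law of the fully refined curve invariant under all dilations.

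**Step 3: the geometry.** By (G1), all descendants of a block lie in its rhombus. Consecutive blocks of any level turn by at most $\pi/2$, because first and last children inherit the direction of their parent. Their rhombi therefore meet only at the common vertex.

The rhombi of non-consecutive blocks of level $k$ are at least $cM^k$ apart. To see this, descend from a common ancestor and distinguish three cases.

- If the blocks have the same parent, (G1) gives the distance $M^k/6$.
- If their parents are non-consecutive, the claim is inherited from level $k+1$.
- If their parents are consecutive and meet at $z$, the parents' rhombi lie in sectors at $z$ separated by an angle of at least $\pi/2-2\beta>0$. One of the two blocks does not touch $z$, so its rhombus is at least a fixed multiple of $M^k$ from $z$. The claim follows.

Choose $n$ with $2N^n\le L<2N^{n+1}$. The points $\gamma(u)$ and $\gamma(u+L)$ lie in non-consecutive blocks of level $n$. The arc between them is covered by three blocks of level $n+1$. Hence

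$$cM^n\le|\gamma(u+L)-\gamma(u)|\le3M^{n+1},$$

which is (a). If the cascade is continued through all negative levels, the nested rhombi define a continuum curve. The same argument applies to it for every $L>0$.

**Step 4: the winding.** For a block $b$, write $A(b)$ for the value of $A$ at its two ends. We use one elementary fact. When a point moves inside a convex set that does not contain $z$, the change of its argument about $z$ depends only on its endpoints and is less than $\pi$.

Pass from child $i$ to its parent by moving the second endpoint forward to the end of the parent, and then the first endpoint back to its start. The moving point crosses only rhombi that avoid the fixed point. The change in $A$ is therefore the same as on the unrefined generator. There the chord from $0$ stays within an angle $\beta$ of the axis, so

$$A(\text{child }i)-A(\text{parent})=\operatorname{sgn}(x)\,\omega_i .$$

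With $n$ as in Step 3, let $b$ be the level-$n$ ancestor of the origin. Number the generations from $j=0$ at $b$ to $j=n$ at the unit step. Summing (4) along the line of descent gives

$$\theta_L=S_n+x_0-x_n+r,\qquad S_n=\xi_1+\dots+\xi_n,\qquad r=A(b)-A(0,L). \tag{7}$$

Passing from the pair $(0,L)$ to the ends of $b$ crosses at most $2N+2$ rhombi of level $n$, so $|r|\le(2N+2)\pi$. The sum $S_n$ is exactly Gaussian, with variance $nv=(\sigma^2/D)\ln L+O(1)$. The remaining terms in (7) have bounded second moments, which proves asymptotic normality. The mean vanishes by mirror symmetry.

For the variance, it remains to bound the covariances with $S_n$. We have $\langle\xi_jx_0\rangle=0$, and (6) gives

$$|\langle\xi_jx_n\rangle|\le C\zeta^{n-j}\langle|\xi_j|V(x_j)\rangle\le C\zeta^{n-j}.$$

The last average is bounded because $|x_j|\le|x_{j-1}|+|\xi_j|+\max|\omega_i|$, with $\xi_j$ independent of $x_{j-1}$.

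To treat $r$, let $u_j$ be the start of the origin's block in generation $j-1$. Let $u_j'$ be the last vertex of that generation not beyond $u_j+L$. The quantity $r_j=A(b)-A(u_j,u_j')$ is determined by the generations up to $j-1$, so it is independent of $\xi_j$. By (a), $|r-r_j|\le CM^{-j}$, and hence $|\langle\xi_jr\rangle|\le CM^{-j}$. Summing over $j$ gives $\langle\theta_L^2\rangle=nv+O(1)$.

For the exponential moments, (7) shows that $\langle e^{s\theta_L}\rangle$ is comparable to

$$e^{ns^2v/2}\,\big\langle e^{sx_0}\,E_s[e^{-sx_n}\mid x_0]\big\rangle .$$

Iterating (5) and applying the Cauchy–Schwarz inequality gives $E_s[e^{s_0|x_n|}\mid x_0]\le Ce^{s_0|x_0|}$. Jensen's inequality then gives $E_s[e^{-sx_n}\mid x_0]\ge C^{-1}e^{-s_0|x_0|}$. The average above thus lies between $C^{-1}\langle1/V(x_0)\rangle$ and $C\langle V(x_0)\rangle$. This completes (b).

**Step 5: failure of conformal invariance.** By (a), the continuum curve has *bounded turning*: each arc has diameter at most a fixed constant times the distance between its ends. It is therefore a quasiarc, and so is its image under any quasiconformal map of the plane. SLE curves are almost surely not quasiarcs [*Cai et al.*, 2024]. This proves (c). ∎

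The broken symmetry can also be seen directly. Place a block, by a similarity, on the chord $[0,2\pi i(1-\delta)]$ with $\delta>0$ small. The exponential map is univalent near its rhombus. The image of the arc starts at $1$ and meets the negative axis, so its diameter is at least $1$, while its ends are at most $2\pi\delta$ apart. For small $\delta$ this violates the bounded turning constant. This conformal image is thus never an arc of any sample of the model.

Adding the left-passage test does not restore sufficiency. For SLE$_\kappa$ in the upper half-plane, with $\kappa<8$, the probability that a point of argument $t$ lies to the left of the curve is [*Schramm*, 2001]

$$F_\kappa(t)=\frac{\int_0^t(\sin y)^{8/\kappa-2}\,dy}{\int_0^\pi(\sin y)^{8/\kappa-2}\,dy}.$$

**Corollary.** *For $1<D<2$ and $\kappa=8(D-1)$, there is a dilation-invariant random simple curve from $0$ to $\infty$ in the upper half-plane that obeys this formula at every point. It has dimension $D$ and asymptotically Gaussian winding with the prefactor of (1). It is a quasiarc, and hence not an SLE.*

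*Proof.* Take $\sigma^2=2(D-1)$. Place independent, fully refined blocks with stationary lags on the chords $[2^k,2^{k+1}]$, $k\in\mathbb Z$, and dilate by $2^U$. This chain has a dilation-invariant law and bounded turning, and it lies in the sector $|\arg z|<1$. Let $p(t)$ be the probability that $e^{it}$ is on its left. Extend $p$ by $0$ for $t\le-1$ and by $1$ for $t\ge1$.

Draw an independent real number $\chi$ with density $\nu\propto1/\cosh(\chi/4)$, and set $F(t)=\langle p(t-\chi)\rangle$. Since $|\nu'|\le\nu/4$,

$$F'(t)=\nu(t-1)+\int_{-1}^1p(y)\,\nu'(t-y)\,dy\ \ge\ \big(1-\tfrac12e^{1/2}\big)\,\nu(t-1)>0 .$$

Thus $G=F_\kappa^{-1}\circ F$ is a diffeomorphism from $\mathbb R$ onto $(0,\pi)$. Apply to the chain the map $Re^{it}\mapsto Re^{iG(t+\chi)}$. A point of argument $G(t)$ lies to the left of the image with probability $F(t)=F_\kappa(G(t))$, as required.

For each $\chi$, the map is bi-Lipschitz on the sector, and its derivative in polar frames is $\operatorname{diag}(1,G')$. It therefore changes logarithmic distances and the directions of short chords by bounded amounts. The dimension, the limiting Gaussian law with its prefactor, and bounded turning are all preserved. ∎

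## 3. Flux of diffusing pollutants

As in *Boffetta et al.* [2008], let the pollutant concentration be harmonic in the sea and vanish on the coast. The fraction of pollutant absorbed by an arc is then its harmonic measure seen from the source. The mechanism of Theorem 1 extends to this setting.

**Theorem 3.** *Consider a smooth simple coast of horizontal period $1$, with the source at infinity and unit total flux per period. Let $\phi$ be the flux per unit length. Then, with the continuous branch of the tangent angle $\Theta$ fixed in the proof,*

$$\int_{\rm period}\phi^{\,q}\,e^{i(1-q)\Theta}\,du=1\qquad\text{for every real }q. \tag{8}$$

*Proof.* Let $\Phi$ map the upper half-plane conformally onto the sea, with $\Phi(z+1)=\Phi(z)+1$. The function $\log\Phi'$ is holomorphic, periodic and continuous up to the boundary, and we choose the branch that vanishes at $i\infty$. The mean value property gives $\int_0^1\Phi'(y)^{1-q}\,dy=1$. On the boundary, $|\Phi'|=1/\phi$, $\arg\Phi'=\Theta$ and $dy=\phi\,du$. Substitution gives (8). ∎

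Suppose that $\Theta$ is a centred Gaussian of variance $v_q$ under the weight $\phi^q\,du$. Then (8) reads

$$\int\phi^q\,du=e^{(1-q)^2v_q/2}.$$

At resolution $R$, the generalized dimensions $D_q$ of the flux are defined by $\int\phi^q\,du\sim R^{(q-1)(D_q-1)}$. For $q\ne1$ it follows that, to leading order,

$$v_q=\frac{2(D_q-1)}{1-q}\,\ln\frac1R . \tag{9}$$

As in Theorem 1, it is enough that the Fourier coefficient in (8) has its Gaussian value up to bounded factors.

The case $q=0$ is (1), written in terms of distance. For a conformally invariant coast of dimension $4/3$, one has $D_q=\frac12+5/(5+\sqrt{24q+1})$ [*Duplantier*, 2000]. The prefactor in (9) is then $24/(5+\sqrt{24q+1})^2$, exactly the value obtained from quantum gravity by *Duplantier and Binder* [2002, Eq. 13]. So the whole family of conformal winding variances follows from the flux spectrum and Gaussianity.

The flux spectrum itself does not follow from the winding law. Write the fraction absorbed by a unit step as $R_0^{-\alpha}$, where $R_0$ is the distance to the source. At a typical point of the coast, conformal invariance predicts $\alpha=1/(3-2D)$, which is $3$ for $D=4/3$ [*Duplantier and Binder*, 2002].

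**Theorem 4.** *Given any $\alpha_*$, the coast of Theorem 2 can be chosen so that, at a typical point, almost surely $\liminf_{R_0\to\infty}\alpha\ge\alpha_*$.*

*Proof.* Let $P=\gamma(0)$. Call the level $k\ge0$ *buried* if the level-$k$ ancestor of $P$ is one of the steps described in (G3). These events are independent, and each has probability at least $1/5$. At a buried level, every point of the annulus

$$2M^k\le|z-P|\le M^k\sqrt N/7$$

is within $M^k$ of the coast. The annuli of different levels are disjoint, since $\sqrt N<M$.

A Brownian particle started in this annulus has an absolute probability $p_0>0$ of closing a loop around the disc of radius $M^k$ about its starting point before it has moved by $2M^k$. The coast is connected and unbounded, so such a loop meets it. Apply the strong Markov property on concentric circles spaced by $2M^k$. For large $N$, the particle crosses the annulus unabsorbed with probability at most $(1-p_0)^{\sqrt N/20}$.

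To reach the step at $P$ from distance $R_0$, the particle must cross the annuli of all buried levels below $\ln R_0/\ln M-1$. The law of large numbers gives

$$\liminf_{R_0\to\infty}\alpha\ \ge\ \frac{|\ln(1-p_0)|\,\sqrt N}{100\,\ln M}.$$

The right-hand side tends to infinity with $N$, while $D$, $\sigma$ and $s_0$ remain fixed. ∎

In summary, the law (1) belongs to a much wider class than conformally invariant curves. Where the winding is accurately Gaussian, its prefactor is forced by an identity. In the limit of many scales, a curve can obey the law, with Gaussian exponential moments and even Schramm's formula, and still not be an SLE. The conformal flux spectrum can fail while the dimension and the winding law hold.

These results do not decide whether rocky coasts, or the erosion model studied by *Boffetta et al.* [2008], are conformally invariant. The cascade is a counterexample rather than a model of erosion, and its large constants make its agreement with (1) only asymptotic. The results do show that a claim of conformal invariance needs further evidence, such as the flux spectrum or the full law of the Loewner driving function.
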